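# EXACT RATES OF CONVERGENCE FOR SUPPORT VECTOR MACHINES

Claude

*Autonomous unpublished manuscript*

We determine the rate at which the misclassification error of the support vector machine (SVM) approaches the Bayes error on the classes of Audibert and Tsybakov, where the conditional probability has Hölder smoothness $\beta$, the margin exponent is $\alpha$ and the design density is bounded above and below.

There is an explicit critical smoothness $\beta_*$. Up to $\beta_*$, the ordinary SVM with a fixed Sobolev kernel attains the minimax rate, with no logarithmic loss below $\beta_*$. Beyond $\beta_*$ its rate stops improving, even if the regularization parameter is chosen by an oracle who knows both the sample and the distribution. The Gaussian kernel saturates in the same way, at $\beta_*=2/(1+\alpha)$, although least squares with the same kernel does not. The proofs rest on an oracle inequality that is localized in the input space.

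## 1. Introduction

The SVM is usually analysed through its hinge risk. One bounds the excess hinge risk by an oracle inequality, as Blanchard, Bousquet and Massart [3] did, and uses that it dominates the excess classification risk. This gives upper bounds, but does not tell whether they describe the algorithm. Our aim is to find the true rate.

### 1.1. The classification problem

We observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)$ with law $P$ on $\mathcal X\times\{-1,1\}$, where $\mathcal X=[0,1]^d$ and $d\ge2$. Put $\eta(x)=P(Y=1|X=x)$ and $m=2\eta-1$. A real function $f$ predicts $1$ where it is positive and $-1$ elsewhere. Its excess classification risk is
$$\Theta(f)=\int|m|\,\big|\mathbf 1\{f>0\}-\mathbf 1\{m>0\}\big|\,dP_X .$$

### 1.2. Motivations

*Is the SVM rate optimal?* Audibert and Tsybakov [2] showed that local polynomial rules attain the rate
$$\psi_n(\beta)=n^{-\beta(1+\alpha)/(2\beta+d)}$$
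when the density of $X$ is bounded above and below. They noted that only suboptimal rates were known for the SVM. The hinge risk bounds obtained since then give the slower rate $n^{-\beta(1+\alpha)/(\beta(2+\alpha)+d)}$ for $\beta\le1$, and do not exploit higher smoothness (see Section 5.1).

*Lower bounds.* The hinge loss targets the discontinuous Bayes rule rather than $\eta$. Whether this is a statistical advantage or a handicap can only be decided by a lower bound for the algorithm itself. Such bounds are listed as an open problem in [3, Section 5.2], together with adaptivity to the margin exponent and the possibility that cross-validation compensates for a poor regularizer.

### 1.3. Highlights of the present work

*The exact rate.* Define
$$\beta_*=\frac{2}{1+\alpha-\theta(1-\alpha)},\qquad \bar\beta=\min(\beta,\beta_*),\tag{1.1}$$
where $\theta=1/(2s)$ for the Sobolev kernel of order $s$ and $\theta=0$ for the Gaussian kernel. We show that the rate of the optimally tuned SVM is $\psi_n(\bar\beta)$.

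*Optimality and adaptivity.* For $\beta<\beta_*$, and for all $\beta\le1$, the Sobolev SVM is minimax up to constants. With hold-out validation it needs to know neither $\alpha$ nor $\beta$.

*Saturation.* For $\beta>\beta_*$ the SVM is suboptimal by a power of $n$. For $\alpha=1$, which corresponds to $\eta$ crossing $1/2$ transversally, the Sobolev SVM has rate $n^{-2/(2+d)}$ however smooth $\eta$ and the kernel are. Local polynomials approach $n^{-1}$ on the same classes. The lower bounds hold simultaneously over the tuning parameters, so cross-validation cannot repair this.

### 1.4. Organization of the paper

Section 2 recalls the algorithm and Section 3 states the results. Section 4 presents the local oracle inequality. Section 5 discusses related work, and Section 6 contains the proofs.

## 2. Support vector machines

### 2.1. The algorithm

Write $\ell(f)(x,y)=(1-yf(x))_+$ for the hinge loss and $P_n$ for the empirical measure. As in [3], we study the SVM without offset,
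$$\hat f=\operatorname*{Arg\,Min}_{f\in\mathcal H}\ P_n\ell(f)+\lambda\|f\|_{\mathcal H}^2,\qquad\lambda>0 .$$
We consider two reproducing kernel Hilbert spaces.

*Setting* (S1). $\mathcal H$ is the Sobolev space of integer order $s>d/2$, with $\|f\|_{\mathcal H}^2=\int_{\mathcal X}(|\nabla^sf|^2+f^2)$. Here $\nabla^sf$ is the full tensor of derivatives of order $s$. We write $\hat f_\lambda$ when needed.

*Setting* (S2). $\mathcal H$ has the kernel $k(x,x')=\exp(-|x-x'|^2/\gamma^2)$ on $\mathbb R^d$. We write $\hat f_{\lambda,\gamma}$ when needed.

### 2.2. Optimality conditions

There are numbers $a_i\in[0,1]$, equal to $1$ if $Y_i\hat f(X_i)<1$ and to $0$ if $Y_i\hat f(X_i)>1$, such that the signed measure $\mu=n^{-1}\sum_ia_iY_i\delta_{X_i}$ satisfies
$$2\lambda\langle\hat f,v\rangle_{\mathcal H}=\int v\,d\mu\qquad\text{for all }v\in\mathcal H.\tag{2.1}$$
The number $-a_iY_i$ is a subgradient of the $i$th loss at $\hat f(X_i)$. Hence, for any functions $g$ and $\chi\ge0$,
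$$P_n\big[\chi(\ell(\hat f)-\ell(g))\big]\le-\int\chi(\hat f-g)\,d\mu.\tag{2.2}$$
We also use two elementary facts:
$$a_iY_i\le Y_i\quad\text{unless }\hat f(X_i)\le-1,\tag{2.3}$$
$$\ell(f)-\ell(1)\ge Y(1-f)_++\mathbf 1\{Y=-1\}(1-f)_- .\tag{2.4}$$

## 3. Main results

### 3.1. Assumptions

Let $0\le\alpha\le1$ and $\beta>0$, and let $l$ be the largest integer smaller than $\beta$. Fix $\rho_0\in(0,1]$, $\eta_1\in(0,1/2)$ and $L,C_0>0$. The class $\mathcal P(\alpha,\beta)$ is defined by four conditions.

(A1) $P_X$ has a density with values in $[\rho_0,1/\rho_0]$.

(A2) $\eta_1\le\eta\le1-\eta_1$. This is assumption (A3) of [3].

(A3) $m$ extends to $\mathbb R^d$ with derivatives of order at most $l$ bounded by $L$, those of order $l$ being $(\beta-l)$-Hölder with constant $L$.

(A4) $P_X(0<|m|\le t)\le C_0t^\alpha$ for all $t>0$.

In lower bounds, $C_0$ is assumed large enough in terms of the other parameters. We call $(\alpha,\beta)$ *admissible* if $\alpha\beta\le1$ or $1/\alpha$ is an integer. This allows a function of smoothness $\beta$ to vanish to order exactly $1/\alpha$. For $\alpha\in\{0,1,\frac12,\frac13,\dots\}$ every $\beta$ is admissible. Note that $\beta_*\ge1$ and $\alpha\beta_*\le1$.

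All statements are for $n$ large enough. Positive constants $c,C$ do not depend on $n$, on the tuning parameters or on $P\in\mathcal P(\alpha,\beta)$.

### 3.2. Statement

The benchmark is essentially known. The upper bound below is Theorem 3.3 of [2], and Section 6.3 adapts the usual lower bound to our class.

**Proposition 3.1.** *The minimax value of $\mathbb E\Theta$ over $\mathcal P(\alpha,\beta)$ is at most $C\psi_n(\beta)$. If $\alpha\beta\le1$, it is at least $c\psi_n(\beta)$.*

**Theorem 3.2.** *Consider setting* (S1), *with $\theta=1/(2s)$ in* (1.1).

(i) *If $\lambda\asymp n^{-(\bar\beta+2s)/(2\bar\beta+d)}$, then*
$$\sup_{P\in\mathcal P(\alpha,\beta)}\mathbb E\,\Theta(\hat f_\lambda)\le C\psi_n(\bar\beta),$$
*with an additional factor $\log n$ if $\beta=\beta_*>1$.*

(ii) *Let $(\alpha,\beta)$ be admissible and $\beta>\beta_*$. For each $n$ there is $P\in\mathcal P(\alpha,\beta)$, with $P_X$ uniform, such that with probability at least $1/2$,*
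$$\inf_{\lambda>0}\Theta(\hat f_\lambda)\ge c\,\psi_n(\beta_*).$$

(iii) *For $\alpha=1/2$ and any $\beta$, the bound $\inf_\lambda\Theta(\hat f_\lambda)\ge cn^{-3/(4+d)}$ holds with probability at least $1/2$ for some $P\in\mathcal P(\alpha,\beta)$ with $P_X$ uniform, whose $m$ is a quadratic polynomial near the hyperplane $x_1=1/2$ and is bounded below by a positive constant elsewhere.*

**Theorem 3.3.** *Consider setting* (S2), *with $\theta=0$ in* (1.1) *and $\alpha<1$.*

(i) *If $\lambda=1$ and $\gamma=n^{-1/(2\bar\beta+d)}$, then*
$$\sup_{P\in\mathcal P(\alpha,\beta)}\mathbb E\,\Theta(\hat f_{\lambda,\gamma})\le C\psi_n(\bar\beta)\log^3n .$$

(ii) *Let $(\alpha,\beta)$ be admissible, $\beta>\beta_*$, and $A,\varepsilon>0$. For each $n$ there is $P\in\mathcal P(\alpha,\beta)$, with $P_X$ uniform, such that with probability tending to one,*
$$\inf\big\{\Theta(\hat f_{\lambda,\gamma}):\ \lambda\ge n^{-A},\ \gamma\ge n^{-1/d+\varepsilon}\big\}\ge n^{-\varepsilon}\psi_n(\beta_*).$$

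**Corollary 3.4.** *In setting* (S1), *train on half of the sample for $\lambda=2^{-i}$, $0\le i\le\lceil2s\log_2n\rceil$, and keep the classifier with the fewest errors on the other half. This procedure satisfies the bound of Theorem* 3.2(i) *for every $(\alpha,\beta)$, uniformly over the $P\in\mathcal P(\alpha,\beta)$ with $P_X(m=0)=0$.*

### 3.3. Discussion and comments

*The mechanism.* A given choice of tuning parameters fixes a spatial resolution $r$. A region of width $w\ll r$ where $m<0$ is then overruled by its surroundings. If $m$ has slope of order one there, this costs $w^2$, whatever the smoothness of $m$. A finer resolution produces errors wherever $|m|\lesssim(nr^d)^{-1/2}$. Balancing the two losses gives (1.1). In Theorem 3.2(ii) the thin region lies along a face of the cube. Part (iii) shows that saturation also occurs in the interior.

*Hinge loss versus square loss.* For $\alpha=0$, least squares with the Gaussian kernel attains $n^{-\beta/(2\beta+d)+\varepsilon}$ for every $\beta$, with parameters in the range of Theorem 3.3(ii) [8, 14]. With the hinge loss, the exponent never exceeds $2/(4+d)$.

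*The Gaussian upper bound.* For $\lambda=1$ the Gaussian SVM is the Parzen window rule, so Theorem 3.3(i) is the easy part. The content of the theorem is that no other tuning in the stated range improves on that rule's worst-case exponent.

## 4. A local oracle inequality and its application

In this section we are in setting (S1).

### 4.1. The inequality

For $x\in\mathcal X$ and $0<r\le1$, let $Q(x,r)=\mathcal X\cap(x+[-r,r]^d)$. A *box of size $r$* is a product of intervals in $\mathcal X$ with lengths in $[r,2r]$. Examples are $Q(x,r)$ and the dyadic cubes of side $r$. On such a box $Q$, put
$$\|v\|_Q^2=r^{2s-d}\int_Q|\nabla^sv|^2+r^{-d}\int_Qv^2 .$$
Rescaling the standard interpolation and embedding inequalities gives, for $0\le i\le s$ and $z,z'\in Q$,
$$r^{i-d/2}\|\nabla^iv\|_{L^2(Q)}\le C\big(r^{s-d/2}\|\nabla^sv\|_{L^2(Q)}+r^{-d}\|v\|_{L^1(Q)}\big),\tag{4.1}$$
$$|v(z)|\le C\|v\|_Q,\qquad|v(z)-v(z')|\le C\|v\|_Q\,(|z-z'|/r)^{1/2}.\tag{4.2}$$

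Fix a smooth $\zeta_0$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]^d$ and supported in $[-1,1]^d$. Given $x$ and $r$, we write
$$Q=Q(x,r),\quad\zeta=\zeta_0\Big(\frac{\cdot-x}r\Big),\quad\chi=\zeta^{4s},\quad\sigma=\lambda r^{-2s},\quad K(r)=r^{-d}\int_Q|\hat f| .$$

**Theorem 4.1.** *For every sample, all $\lambda,x,r$ and every $g\in\mathcal H$,*
$$r^{-d}P_n\big[\chi(\ell(\hat f)-\ell(g))\big]+c\,\sigma\|\chi(\hat f-g)\|_Q^2\le C\sigma\big(\|g\|_Q^2+K(r)^2\big).$$

Thus the SVM competes on each box with the best function for that box. The rest of the sample enters only through $K(r)$.

### 4.2. Application to the sign of the SVM

For a box $Q$ of size $r$, define
$$Z(Q)=r^{-d}\max_{\upsilon=\pm1}\ \sup_{\|v\|_Q\le1}\big|(P_n-P)[\mathbf 1_Q\mathbf 1\{Y=\upsilon\}v_+]\big| .$$
For dyadic $h$, let $\Omega(h)$ be the event that $Z(W)\le\delta_0$ for all dyadic cubes $W$ of side $h$. The small constant $\delta_0$ is fixed in Section 6.2. The next two results use only (A1) and (A2), and their constants depend only on $d,s,\rho_0,\eta_1$.

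**Proposition 4.2.** *There are $c_1\le1/2$ and $C_1$ such that the following holds on $\Omega(h)$, for all $\lambda\ge h^{2s}$ and all $x,r$. If*
$$\int_{Q(x,c_1r)}m_+\,dP_X\ge C_1\sigma r^d,\qquad\int_Qm_-\,dP_X\le\sigma r^d,\qquad Z(Q)\le\sigma,\tag{4.3}$$
*then $\hat f>0$ on $Q(x,c_1r)$.*

**Theorem 4.3.** *There is $C_2$ such that, if $r=(C_2\lambda/t)^{1/(2s)}\le1$ and $m\ge t>0$ on $Q(x,r)$, then*
$$\mathbb P(\hat f(x)\le0)\le Ce^{-cnt^2r^d}+C\lambda^{-d/(2s)}e^{-cn\lambda^{d/(2s)}}.$$
*The symmetric statement holds if $m\le-t$.*

The resolution $r$ depends on the local signal level $t$. This is the origin of $\theta$ in (1.1).

## 5. Discussion and conclusion

### 5.1. Relation to other work

*Upper bounds.* Rates for the Gaussian SVM under geometric noise conditions were obtained by Steinwart and Scovel [19] and improved in [18, Chapter 8] and by Hamm and Steinwart [10]. For $\beta\le1$ they give, up to lower order factors, the rate $n^{-\beta(1+\alpha)/(\beta(2+\alpha)+d)}$. This is minimax when the density may vanish [2], but slower than $\psi_n(\beta)$ when $\alpha>0$. Blaschzyk and Steinwart [4] obtain faster rates by fitting separate SVMs on the cells of a partition, under conditions on the decision boundary. Cabannes and Vigogna [6] obtain exponential rates under a source condition that holds for separated classes. The optimality results of [8, 12, 14] concern smooth losses, or require the Bayes rule itself to be smooth.

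*Lower bounds.* Daniely, Linial and Shalev-Shwartz [7] bound from below the approximation ratio of kernel methods for agnostic learning of halfspaces in high dimension. Paccolat, Spigler and Wyart [16] derive learning curves for noiseless problems by scaling arguments. We know of no earlier matching bounds for the excess classification risk of the SVM on Hölder classes with $\beta>\beta_*$, nor of an earlier proof that a fixed-kernel SVM attains $\psi_n(\beta)$ with $\alpha>0$.

*Techniques.* Testing an optimality condition against a cutoff times the solution is Caccioppoli's method (see [9]). Exponential weights are used in the same way by Agmon [1]. For smoothing splines, locality goes back to Silverman [17]. The behavior of the SVM for large $\lambda$ is classical (see [11]), and the passage from pointwise bounds to risk bounds follows [2].

### 5.2. Conclusion

The SVM makes optimal use of the margin condition, and of smoothness up to $\beta_*$, but of no further smoothness. Several cases are not settled here: the offset, noninteger $s$, irregular supports, and the need for the logarithm at $\beta=\beta_*$. The Gaussian lower bound leaves out $\alpha=1$, bandwidths close to the sample spacing and superpolynomially small $\lambda$. As usual in minimax theory, the unfavorable distributions depend on $n$.

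## 6. Proofs

### 6.1. Proof of Theorem 4.1

Let $u=\hat f-g$ and, with norms taken over $Q$,
$$E=\|\zeta^{2s}\nabla^su\|_2,\qquad B=r^{-s-d/2}\|u\|_1,\qquad S=\sum_{i<s}r^{i-s}\|\zeta^{s+i}\nabla^iu\|_2 .$$
We claim that $S\le C\epsilon E+C_\epsilon B$ for small $\epsilon$. By Besicovitch's theorem, $\{\zeta>0\}\cap\mathcal X$ is covered with bounded overlap by boxes $Q(z,\epsilon r\zeta(z))$. On each of them $\zeta$ is comparable to $\zeta(z)$. Apply (4.1) on such a box and multiply by $r^{i-s}\zeta(z)^{s+i}$. With norms now over that box,
$$r^{i-s}\|\zeta^{s+i}\nabla^iu\|_2\le C\epsilon\|\zeta^{2s}\nabla^su\|_2+C_\epsilon r^{-s-d/2}\zeta(z)^{s-d/2}\|u\|_1 .$$
Squaring and summing over the boxes proves the claim, since $s>d/2$.

Leibniz's rule gives $\nabla^s(\chi u)=\chi\nabla^su+\zeta^{2s}T$ with $\|T\|_2\le CS$. For a small fixed $\epsilon$, it follows that
$$\langle u,\chi u\rangle_{\mathcal H}\ge E^2-CES\ge E^2/2-CB^2,\qquad r^{d/2-s}\|\chi u\|_Q\le C(E+B).$$
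Moreover $|\langle g,\chi u\rangle_{\mathcal H}|\le r^{d-2s}\|g\|_Q\|\chi u\|_Q$ and $B^2\le Cr^{d-2s}(K(r)^2+\|g\|_Q^2)$. Therefore
$$\langle\hat f,\chi u\rangle_{\mathcal H}\ge r^{d-2s}\big(c\|\chi u\|_Q^2-C\|g\|_Q^2-CK(r)^2\big).$$
Insert this into (2.2), using (2.1) with $v=\chi u$. ∎

### 6.2. Proofs of Proposition 4.2 and Theorem 4.3

**Lemma 6.1.** *For a box $Q$ of size $r$ and $0<\delta\le1$, we have $\mathbb P(Z(Q)>\delta)\le Ce^{-cn\delta^2r^d}$.*

*Proof.* By (4.2), point evaluations have norm at most $C$ for the Hilbert norm $\|\cdot\|_Q$. Symmetrization and the contraction principle give $\mathbb E\,r^dZ(Q)\le C\sqrt{r^d/n}$. The functions involved are bounded by $C$ and have variance at most $Cr^d$. Talagrand's inequality [5] then gives
$$r^dZ(Q)\le C\big(\sqrt{(1+z)r^d/n}+z/n\big)$$
with probability at least $1-2e^{-z}$. Take $z=cn\delta^2r^d$. The claim is trivial when $n\delta^2r^d$ is bounded. ∎

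Let $W$ be a dyadic cube of side $h$ with $Z(W)\le\delta_0$. If $\delta_0$ is small, then $P_n(W)\asymp h^d$. Since $\ell(f)\ge(-Yf)_+$, assumptions (A1) and (A2) give
$$P_n[\mathbf 1_W\ell(f)]\ge\rho_0\eta_1\int_W|f|-2Z(W)h^d\|f\|_W.\tag{6.1}$$
By (4.1), for $\delta_0$ small enough, this implies
$$\int_W|f|\le CP_n[\mathbf 1_W\ell(f)]+Ch^{s+d/2}\|\nabla^sf\|_{L^2(W)}.\tag{6.2}$$
Sum over the cubes meeting $Q(x,r/4)$ and use the Cauchy–Schwarz inequality. On $\Omega(h)$ and for $r\ge4h$, we get
$$K(r/4)\le Cr^{-d}P_n[\chi\ell(\hat f)]+C(h/r)^s\|\chi\hat f\|_Q.\tag{6.3}$$

**Lemma 6.2.** *On $\Omega(h)$, for all $\lambda,x$ and all $r\le1$ with $r^{2s}\ge C\max(\lambda,h^{2s})$,*
$$K(r)\le CD\quad\text{and}\quad P_n[\chi\ell(\hat f)]\le Cr^d,\qquad\text{where }D=\max(1,h^s/\sqrt\lambda).$$

*Proof.* We have $P_n\ell(\hat f)+\lambda\|\hat f\|_{\mathcal H}^2\le1$. Summing (6.2) over all cubes gives $K(1)\le C'D$.

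Suppose that $K(r)\le C'D$, that $r\ge4h$ and that $r^{2s}\ge C'^2\max(\lambda,h^{2s})$. Then $\sigma K(r)^2\le1$, and Theorem 4.1 with $g=0$ gives
$$r^{-d}P_n[\chi\ell(\hat f)]+\sigma\|\chi\hat f\|_Q^2\le C.$$
Now (6.3) yields $K(r/4)\le C''D$, where $C''$ does not depend on $C'$. Taking $C'\ge C''$, we obtain the bound on $K$ by induction for $r=4^{-i}$. Other radii follow by inclusion of boxes. The bound on the loss follows as in the display. ∎

*Proof of Proposition* 4.2. The first condition in (4.3) forces $\sigma\le C/C_1$. For large $C_1$, Lemma 6.2 therefore gives $K(r)\le C$. Let $v=\chi(1-\hat f)$. Theorem 4.1 with $g=1$ and (2.4) give
$$r^{-d}P_n[Yv_+]+c\sigma\|v\|_Q^2\le C\sigma .$$
The last two conditions in (4.3) give $P_n[Yv_+]\ge\int m_+v_+\,dP_X-C\sigma r^d\|v\|_Q$. Hence
$$\|v\|_Q\le C',\qquad\int m_+v_+\,dP_X\le C'\sigma r^d,$$
with $C'$ independent of $c_1$ and $C_1$. By (4.2), we can choose $c_1$ so that $v$ oscillates by at most $1/2$ on $Q(x,c_1r)$. If $\hat f\le0$ somewhere in this box, then $v\ge1/2$ throughout it, so $C_1\le2C'$. Choose $C_1>2C'$. ∎

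*Proof of Theorem* 4.3. Take $C_2=C_1/(\rho_0c_1^d)$. Then $\sigma=t/C_2$, and the first two conditions in (4.3) hold. Let $h$ be the largest dyadic number not exceeding $\lambda^{1/(2s)}$. Apply Lemma 6.1 to $Q$ and to the cubes defining $\Omega(h)$. ∎

### 6.3. Proofs of the upper bounds and of Proposition 3.1

Let $0\le\theta\le1/2$, $0<\varrho\le1$ and $r(t)=\varrho t^{-\theta}$. Call $x$ *resolved* if $m(x)\ne0$, $r(|m(x)|)\le1$ and $|m-m(x)|\le|m(x)|/2$ on $Q(x,r(|m(x)|))$. Let $U$ be the set of the other points of $\mathcal X$.

**Lemma 6.3.** *For $P\in\mathcal P(\alpha,\beta)$, with $\bar\beta$ given by* (1.1),
$$\int_U|m|\,dP_X\le C\varrho^{\bar\beta(1+\alpha)/(1+\theta\bar\beta)},$$
*with an additional factor $\log(e/\varrho)$ if $\beta=\beta_*>1$.*

*Proof.* Let $\tau=\varrho^{\beta/(1+\theta\beta)}$, so that $r(\tau)^\beta=\tau$, and let $A$ be a large constant. By (A4), the points with $|m|\le2A\tau$ contribute at most $C\tau^{1+\alpha}$, which is within the claimed bound. For $t\ge A\tau$ we have $r(t)^\beta\le t/A$. If $\beta\le1$, all remaining points are therefore resolved.

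Let $\beta>1$ and put $\omega(x)=\max_{0\le i\le l}|\nabla^im(x)|^{1/(\beta-i)}$. For dyadic $t\ge A\tau$ and dyadic $\omega$, let
$$U_{t,\omega}=\{x\in U:\ t\le|m(x)|<2t,\ \omega\le\omega(x)<2\omega\},\qquad r=r(t).$$
If this set is nonempty, then $c\tau^{1/\beta}\le\omega\le C$, and Taylor's formula gives $t\le C(\omega^{\beta-1}r+r^\beta)$. Hence
$$t\le C\omega^{\beta-1}r,\qquad r\le CA^{-1/(\beta-1)}\omega.\tag{6.4}$$
We claim that
$$|U_{t,\omega}|\le Cr\omega^{\alpha\beta-1}.\tag{6.5}$$

We use a consequence of Remez's inequality. For a polynomial of degree at most $l$ on a ball, and for three quarters of the directions, the supremum of its modulus along the radius is at least $c$ times the supremum over the ball.

Partition $\mathcal X$ into dyadic cubes of side about $\epsilon\omega$, with $\epsilon$ a small constant. Then take $A$ so large that $\sqrt d\,r$ is smaller than this side. Let $W$ be a cube containing a point $x_0\in U_{t,\omega}$, and let $3W$ be the concentric cube of triple side.

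By (6.4), $|m(x_0)|<\omega^\beta$. So $|\nabla^im(x_0)|\ge\omega^{\beta-i}$ for some $i\ge1$. On $3W$, $\nabla^im$ varies by at most $C\epsilon^{\beta-l}\omega^{\beta-i}$. Thus, for three quarters of the directions $e$, the derivative $\partial_e^im$ does not vanish on $3W$. Call these directions good. By Rolle's theorem, $m$ takes each value at most $l$ times on each segment of $3W$ with a good direction.

In particular, $0<|m|\le C\omega^\beta$ almost everywhere on $W$. By (A1) and (A4), there are at most $C\omega^{\alpha\beta-d}$ such cubes.

Now let $x\in U_{t,\omega}\cap W$. On the ball of radius $\sqrt d\,r$ about $x$, the function $m-m(x)$ exceeds $t/2$ in modulus somewhere, and it is within $Ct/A$ of its Taylor polynomial. So along three quarters of the radii, $m$ varies by at least $c't$. On each such radius it takes a value in the set $c't\mathbb Z\cap[-3t,3t]$, whose cardinality is bounded. At least half of all directions have this property and are good.

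For a fixed good direction, the points of $W$ that are within $\sqrt d\,r$ of such a value along that direction have measure at most $Cr\omega^{d-1}$, by Fubini's theorem. Averaging over directions gives $|U_{t,\omega}\cap W|\le Cr\omega^{d-1}$, and (6.5) follows.

Finally, $t\,r(t)=\varrho t^{1-\theta}$, and (6.4) says that $t^{1+\theta}\le C\varrho\omega^{\beta-1}$. Summing first over $t$,
$$\sum_{t,\omega}t\,|U_{t,\omega}|\le C\varrho^{2/(1+\theta)}\sum_{c\tau^{1/\beta}\le\omega\le C}\omega^{2(\beta/\beta_*-1)/(1+\theta)} .$$
For $\beta<\beta_*$ this is at most $C\tau^{1+\alpha}$. For $\beta>\beta_*$ it is at most $C\varrho^{2/(1+\theta)}$, and $2/(1+\theta)=\beta_*(1+\alpha)/(1+\theta\beta_*)$. For $\beta=\beta_*$ the sum has $O(\log(e/\varrho))$ equal terms. ∎

*Proof of Theorem* 3.2(i). Let $\tau_n=n^{-\bar\beta/(2\bar\beta+d)}$, so that $\lambda\asymp\tau_n^{1+2s/\bar\beta}$ and $\psi_n(\bar\beta)=\tau_n^{1+\alpha}$. Lemma 6.3 with $\varrho=(2C_2\lambda)^{\theta}$ bounds the contribution of $U$ as required.

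At a resolved point, apply Theorem 4.3 with $t=|m(x)|/2$. The quantity $n\lambda^{d/(2s)}$ is of the order of a positive power of $n$, so the error probability is at most
$$C\exp\big(-c(|m(x)|/\tau_n)^{2-d/(2s)}\big)+Cn^{-2}.$$
Multiply by $|m(x)|$ and integrate over the sets $\{|m|\le\tau_n\}$ and $\{2^i\tau_n<|m|\le2^{i+1}\tau_n\}$. By (A4), the total is at most $C\tau_n^{1+\alpha}$. ∎

*Proof of Theorem* 3.3(i). By (2.1), $|\hat f|\le1/2$. So all $a_i$ equal $1$ and $2\hat f(x)=P_n[Yk(x,X)]$. Apply Lemma 6.3 with $\theta=0$ and $\varrho=\gamma\log n$, noting that $\bar\beta(1+\alpha)\le2$.

At a resolved point with $|m(x)|\ge\tau_n$, the mean of $Yk(x,X)$ has the sign of $m(x)$ and modulus at least $c\gamma^d|m(x)|$. Its variance is at most $C\gamma^d$. Bernstein's inequality bounds the error probability by $\exp(-cm(x)^2/\tau_n^2)$, and we conclude as above. ∎

*Proof of Corollary* 3.4. When $P_X(m=0)=0$, (A4) bounds the variance of the excess $0$–$1$ loss by $C\Theta^{\alpha/(1+\alpha)}$. Under this condition, hold-out selection among $J$ classifiers has expected excess risk at most twice the best one plus $C((1+\log J)/n)^{(1+\alpha)/(2+\alpha)}$ [15, Section 8.5]. Since $\alpha\bar\beta\le1<d$, this remainder is $o(\psi_n(\bar\beta))$. The grid contains a value of $\lambda$ of the order required in Theorem 3.2(i). ∎

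*Proof of the lower bound in Proposition* 3.1. Take $P_X$ uniform, $r\asymp n^{-1/(2\beta+d)}$ dyadic and $\tau=r^\beta$. Let $u\asymp\tau^\alpha$ be a multiple of $r$, which is possible as $\alpha\beta\le1$. If $\alpha=0$, take $u=1$.

Define $\varphi(z)=(\sum_i[z_i(1-z_i)]^{-1})^{-\beta}$ in the open unit cube and $\varphi=0$ outside. This function is $\beta$-Hölder and comparable to the $\beta$th power of the distance to the boundary. Let $\varphi_W$ be its rescaled copy on a dyadic cube $W\subset\{x_1\le u\}$ of side $r$. For signs $\epsilon_W$ and a small constant $\kappa$, put
$$m=\kappa\Big[\tau\sum_W\epsilon_W\varphi_W+(x_1-u)_+^{1/\alpha}\Big],$$
omitting the last term if $\alpha=0$. These distributions belong to the class, and $m\neq0$ almost everywhere. Changing one sign changes the law of the sample by $O(n\tau^2r^d)=O(1)$ in Kullback divergence. Assouad's lemma [20] gives the lower bound $c\tau u$. ∎

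### 6.4. Proof of Theorem 3.2(ii) and (iii)

*The distributions.* Let $P_X$ be uniform. Let $b$ be a small constant depending on $d$ and $s$, fixed in Step 1. Let $\varphi_z$ denote a fixed smooth cutoff in the variable $x_1$, equal to $1$ near $z$ and supported in a small neighborhood of $z$. Below, $M:[0,1]\to[0,1]$ is a fixed function of smoothness $\beta$, equal to $1$ outside a set of length $b$. The constant $\kappa\le1/4$ is small enough for (A2) and (A3).

For (ii), put $j=1$, $z_0=0$, $r_*=n^{-1/(2\beta_*+d)}$ and $\tau=r_*^{\beta_*}$. For (iii), put $j=2$, $z_0=1/2$, $r_*=n^{-1/(4+d)}$ and $\tau=r_*^2$. In both cases let
$$\lambda_*=\tau r_*^{2s},\qquad w=\lambda_*^{1/(2s+j)} .$$
Direct computation, using $d<2s$, gives
$$n\tau^2r_*^d=1,\qquad w^{j+1}=\tau^{1+\alpha},\qquad nw^{2j+d}\ge1,\qquad\tau^\alpha\ge r_* .$$

For (ii) with $\alpha>0$, take $M$ positive on $(0,1)$, with $M(z)=z$ near $0$ and $M(z)=(1-z)^{1/\alpha}$ near $1$. Set $m=\kappa(M(x_1)-w\varphi_0)$. For $\alpha=0$, let $M$ vanish near $1$ instead, and add $\kappa\tau\varphi_1$ to $m$. For (iii), take $M(z)=(z-1/2)^2$ near $1/2$ and positive elsewhere, and set $m=\kappa(M(x_1)-w^2)$.

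These distributions belong to $\mathcal P(\alpha,\beta)$ and have three further properties.

(a) $|m|\le1/2$ and $\int|m-\kappa|\le2\kappa b$.

(b) For a constant $b_1>0$, $m=\kappa(|x_1-z_0|^j-w^j)$ when $|x_1-z_0|\le b_1$, and $m\ge0$ elsewhere.

(c) $m\asymp\tau$ on a slab $S$, orthogonal to the first axis, of width at least $c\tau^\alpha$.

We must show that $\Theta(\hat f_\lambda)\ge c\tau^{1+\alpha}$ for all $\lambda$. We use Section 6.2 with $\rho_0=1$ and $\eta_1=1/4$. Let $N\asymp n^\nu$ be a power of two, with $\nu>0$ small, and let $h\asymp Nn^{-1/d}$ be dyadic. Then $h^{2s}\le\lambda_*$. We work on $\Omega(h)$, whose probability tends to one by Lemma 6.1.

**Step 1: $\lambda\ge A\lambda_*$, for a large constant $A$.** We show that $\hat f>0$ on a fixed fraction of the slab $|x_1-z_0|\le w/2$. There $m\le-cw^j$, so this gives $\Theta(\hat f)\ge cw^{j+1}$.

*Moderate $\lambda$.* If $x_1=z_0$ and $Cw\le r\le b_1$, then (b) gives
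$$\int_{Q(x,c_1r)}m_+\ge c_2r^{j+d},\qquad\int_{Q(x,r)}m_-\le Cw^{j+1}r^{d-1}.$$
Let $r$ be the smallest dyadic number with $C_1\lambda\le c_2r^{2s+j}$. Then $r\le b_1$ as long as $\lambda$ is below some constant $\lambda_1$. Also $\sigma\ge c_3r^j$ and $r\ge cA^{1/(2s+j)}w$. For large $A$, the first two conditions in (4.3) hold.

The third holds if $Z(Q(x,r))\le c_3r^j$. By Lemma 6.1, this fails with probability at most $C\exp(-c(r/w)^{2j+d})$. Let $x$ range over a grid of mesh $r$ in the hyperplane $x_1=z_0$. Apply Markov's inequality and sum over dyadic $r$. For large $A$, with probability at least $3/4$, the third condition holds at half of the grid points for all these $r$ at once. Proposition 4.2 gives the claim for $A\lambda_*\le\lambda\le\lambda_1$.

*Constant $\lambda$.* Let $\lambda_2=c_1^d/(2C_1)$ and $\lambda_1\le\lambda\le\lambda_2\kappa$. Take $r=1$. If $b\le c_1^d/4$, then (a) gives the first condition in (4.3) for every $x$. The other two hold with probability tending to one, because $\int m_-$ and $Z(\mathcal X)$ tend to zero. So $\hat f>0$ on $\mathcal X$.

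*Large $\lambda$.* Let $\lambda\ge\lambda_2\kappa$. Put $g=\min(1,\kappa/(2\lambda))$ and $u=\hat f-g$. Define $T(-1)=-1$, and define $T(1)\in[0,1]$ by
$$T(1)\frac{1+\kappa}2-\frac{1-\kappa}2=2\lambda g .$$
Since $T(1)=1$ when $g<1$, we have $\ell(\hat f)-\ell(g)\ge-T(Y)u$. By (2.1) and (2.2) with $\chi=1$,
$$2\lambda\|u\|_{\mathcal H}^2\le P_n[T(Y)u]-2\lambda g\int u\le C\Big(\int|m-\kappa|+Z(\mathcal X)\Big)\|u\|_{\mathcal H}.$$
Thus $\|u\|_\infty\le C(\kappa b+Z(\mathcal X))/\lambda$. If $b$ is small in terms of $d$ and $s$, then with probability tending to one this is less than $g$ for all $\lambda\ge\lambda_2\kappa$. Again $\hat f>0$ on $\mathcal X$.

**Step 2: cubes on which the noise wins.** Put $t_r=(nr^d)^{-1/2}$ and $r_0=Nh$. Then $t_{r_0}\asymp N^{-d}$ and $h^{2s}\le t_{r_0}r_0^{2s}$. Let $\Lambda\ge1$ be a constant. Consider $r\ge r_0$ and $\lambda\le\Lambda t_rr^{2s}$, and a full cube $Q=Q(x,r)$ on which $|m|\le Ct_r$.

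Let $\varphi$ be a fixed nonnegative smooth bump, rescaled to have support in $Q(x,r/2)$. Integration by parts in (2.1) and Lemma 6.2 give
$$\Big|\int\varphi\,d\mu\Big|=2\lambda\Big|\int\hat f\,((-\Delta)^s\varphi+\varphi)\Big|\le C\sigma r^dK(r)\le C_3t_rr^d .$$
Here we used $\lambda D\le\max(\lambda,h^{2s})$. Call $Q$ *marked* if
$$P_n[Y\varphi]<-C_3t_rr^d\qquad\text{and}\qquad\sup_{\|v\|_Q\le1}|P_n[\mathbf 1_QYv]|\le C_4t_rr^d .$$
By (2.3), in a marked cube $\hat f\le-1$ at some point of $Q(x,r/2)$.

Condition on a design for which $P_n(W)\asymp h^d$ for all dyadic cubes of side $h$. In units of $t_rr^d$, the sum $P_n[Y\varphi]$ has bounded mean, variance of order one, and summands of size $O(t_r)=o(1)$. By the Berry–Esseen theorem, the first event has probability at least some constant $2p>0$.

In the same units, the supremum is the norm of a sum of independent Hilbert space vectors and has bounded second moment. For large $C_4$, a cube is therefore marked with probability at least $p$. The marks of disjoint cubes are conditionally independent.

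**Step 3: $t_{r_0}r_0^{2s}\le\lambda\le A\lambda_*$.** The function $r\mapsto t_rr^{2s}$ is increasing and equals $\lambda_*$ at $r_*$. So, for a suitable constant $\Lambda$, there is a dyadic $r\in[r_0,cr_*]$ with $t_r\le\sigma\le\Lambda t_r$. On $S$ we have $m\le C\tau\le Ct_r$.

Cover a fixed fraction of $S$ by disjoint cubes $Q(x,r)\subset S$. There are at least $cr^{1-d}$ of them, which is at least a power of $n$. By Chernoff's bound, with probability tending to one a fraction $p/2$ of them is marked, for all dyadic $r$ at once.

In a marked cube, apply Theorem 4.1 with $g=0$. Since $\ell(f)-\ell(0)\ge-Yf$ and $K(r)\le C$,
$$c\sigma\|\chi\hat f\|_Q^2\le C\sigma+C_4t_r\|\chi\hat f\|_Q .$$
So $\|\chi\hat f\|_Q\le C$. By (4.2) and Step 2, $\hat f<0$ on a fixed fraction of $Q$. Hence $\Theta(\hat f)\ge c\tau|S|\ge c\tau^{1+\alpha}$.

**Step 4: $\lambda<t_{r_0}r_0^{2s}$.** Let $r=r_0$ and $t=t_r$. On the slab $t^{1/j}\le x_1-z_0\le2t^{1/j}$ we have $m\asymp t$. As in Step 3, with probability tending to one this slab contains at least $ctr^{-d}\asymp nN^{-3d}$ disjoint marked cubes.

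Let $\delta=n^{-1/d}N^{-4}$. Call a sample point *crowded* if another one lies within distance $\delta$. The expected number of crowded points is at most $CnN^{-4d}$. Fix $J=\lceil3/(d\nu)\rceil$. With probability tending to one, no two sample points are within $n^{-3/d}$, and at least half of the marked cubes have no crowded point in $Q(x,4^{J+1}r)$. Consider such a cube.

Around each $X_i$ place a rescaled smooth bump with value $Y_i$ at $X_i$. Its radius is half the minimum of $\delta$ and the distance to the nearest other sample point. The sum $g$ of these disjoint bumps has zero empirical loss. So $\|\hat f\|_{\mathcal H}\le\|g\|_{\mathcal H}\le Cn^{3s/d}$.

For $r\le r'\le4^Jr$ we also have $\|g\|_{Q(x,r')}\le C(r'/\delta)^s\le CN^{6s}$. Theorem 4.1 at radius $r'$ gives
$$\|\chi\hat f\|_{Q(x,r')}\le C(N^{6s}+K(r')).\tag{6.6}$$
By (6.3) and Lemma 6.2, $K(r'/4)\le CN^{5s}+CN^{-s}K(r')$. Start from $K(4^Jr)\le Cn^{3s/d}$ and iterate $J$ times to get $K(r)\le CN^{5s}$.

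By (6.6), (4.2) and Step 2, $\hat f<0$ on a fraction $cN^{-12sd}$ of the cube. Hence $\Theta(\hat f)\ge ct^2N^{-12sd}$, which exceeds $\tau^{1+\alpha}$ for small $\nu$.

Steps 1, 3 and 4 cover all $\lambda>0$, on an event of probability at least $3/4-o(1)$. ∎

### 6.5. Proof of Theorem 3.3(ii)

Let $N\asymp n^\nu$ be a power of two, with $\nu$ small in terms of $d,\alpha,\beta,\varepsilon$. Put
$$\gamma_*=n^{-1/(2\beta_*+d)},\quad\tau=\gamma_*^{\beta_*},\quad w=\gamma_*N^{-2},\quad q=2+\frac{(d+6)\alpha}{1-\alpha},\quad b=N^{-4q}.$$
Then $\psi_n(\beta_*)=\gamma_*^2=\tau^{1+\alpha}$. Since $\alpha<1$, we have $\beta_*>1$ and $\alpha\beta_*<1$. It suffices to prove $\Theta(\hat f)\ge c\gamma_*^2N^{-C'}$ with $C'$ independent of $\nu$.

*The distribution.* Let $P_X$ be uniform. Fix a function $M$ of smoothness $\beta$ with $\int_0^1M>0$ such that:

- $M(z)=z^{1/\alpha}$ for small $z\ge0$;
- $|M(z)|=|z-1/3|^{1/\alpha}$ near $1/3$, with $M\ge0$ on the right of $1/3$;
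- $M(z)=z-2/3$ near $2/3$, and $M(z)=1-z$ near $1$.

If $\alpha>0$, all other zeros in $[0,1]$ are simple. If $\alpha=0$, powers $1/\alpha$ are read as zero. With cutoffs $\varphi_z$ as in Section 6.4, set
$$m=\kappa\Big[M(x_1)+N^{-d-6}(x_1-w)\varphi_0-w\varphi_1+\mathbf 1\{\alpha=0\}\tau\varphi_{1/3}+b^\beta\sin(x_2/b)\varphi_{2/3}\Big].$$
For a small constant $\kappa$, we have $|m|\le1/2$ and $P\in\mathcal P(\alpha,\beta)$. For (A4), note that the perturbation near $x_1=0$ only makes $m$ steeper, while $|\partial_1m|\ge c$ near $2/3$ and $1$. On the slab $S=\{c\tau^\alpha\le x_1-1/3\le2c\tau^\alpha\}$ we have $m\asymp\tau$.

*Preliminaries.* Use the norms $\|\cdot\|_W$ and the variables $Z(W)$ with $s=d$. By Lemma 6.1, with probability tending to one,
$$Z(W)\le N^{1/2}(nh^d)^{-1/2}\tag{6.7}$$
for all dyadic cubes of any side $h\ge n^{-1/d}N$. We work on this event. The symbol $\epsilon_n$ denotes terms that are $O(n^{-10})$ uniformly in $(\lambda,\gamma)$.

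Let $G(z)=(\pi\gamma^2)^{-d/2}e^{-|z|^2/\gamma^2}$ and $\lambda'=2\lambda(\pi\gamma^2)^{-d/2}$. Then (2.1) reads $\lambda'\hat f=G*\mu$.

For $\gamma\le N^{-q}$, let $h\in(\gamma/(2N),\gamma/N]$ be dyadic and let $R=N^2h$. Let $\delta$ be the right side of (6.7), so that $\delta\le CN^d(n\gamma^d)^{-1/2}=o(1)$. From now on $W$ and $V$ denote dyadic cubes of sides $h$ and $R$.

We have $|\nabla^i\hat f|\le C_in^A\gamma^{-i}$ for all $i$. So on each $W$, $\hat f$ is within $\epsilon_n$ in $\|\cdot\|_W$ of a Taylor polynomial of bounded degree. Let $y$ be an affine function with unit gradient that is nonnegative on $\mathcal X$. Let $v=\chi(\hat f-g)$, with $g\in\{0,1\}$ and $\chi=1$ or $\chi=e^{-y/R}$. Equivalence of norms on polynomials gives
$$\sup_W|v|\le C\|v\|_W\le Ch^{-d}\int_W|v|+\epsilon_n.\tag{6.8}$$
Summing over $W$, for $\upsilon=\pm1$,
$$\big|(P_n-P)[\mathbf 1\{Y=\upsilon\}v_\pm]\big|\le C\delta\int_{\mathcal X}|v|+\epsilon_n.\tag{6.9}$$

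The next lemma replaces Theorem 4.1.

**Lemma 6.4.** *Let $y$ be affine with unit gradient, $R'\ge N\gamma/2$ and $\chi=e^{-y/R'}$. For every finitely supported signed measure $\mu_0$,*
$$\int\chi\,(G*\mu_0)\,d\mu_0\ge\frac14\int_{\mathbb R^d}\chi\,(G*\mu_0)^2-C\gamma^{-d}e^{-N^2/8}\|\sqrt\chi\,\mu_0\|_{TV}^2 .$$

*Proof.* Let $\tilde G(z)=e^{-\nabla y\cdot z/(2R')}G(z)$, so that $\sqrt\chi\,(G*\mu_0)=\tilde G*(\sqrt\chi\mu_0)$. Let $\Gamma$ and $F$ be the Fourier transforms of $\tilde G$ and $\sqrt\chi\mu_0$. The two integrals in the statement equal $(2\pi)^{-d}\int\operatorname{Re}\Gamma\,|F|^2$ and $(2\pi)^{-d}\int|\Gamma|^2|F|^2$.

The modulus of $\Gamma(\xi)$ is $e^{\gamma^2/(16R'^2)}e^{-\gamma^2|\xi|^2/4}\le2$, and its argument is at most $\gamma^2|\xi|/(4R')$ in absolute value. Hence $\operatorname{Re}\Gamma\ge|\Gamma|^2/4$ for $|\xi|\le N/\gamma$. The other frequencies give the error term. ∎

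**Case 1: $\gamma\le\gamma_*$.** Let $\chi=1/\cosh(y/R')$, with $y=x_1-1/3$ and $R'=\tau^\alpha\ge N\gamma$. By the symmetry of $G$,
$$\int\chi\,(G*\mu)\,d\mu=\int\chi^{-1}\big(G*(\chi\mu)\big)\,d(\chi\mu).$$
Now $\chi^{-1}$ is the average of $e^{y/R'}$ and $e^{-y/R'}$. Lemma 6.4 with $\mu_0=\chi\mu$ therefore gives $\int\chi\hat f\,d\mu\ge-\epsilon_n$.

By (2.2) with $g=0$, $P_n[\chi\ell(\hat f)]\le P_n\chi+\epsilon_n\le C\tau^\alpha$. With (6.1) and (6.8), this yields
$$\sum_{V\subset S}\int_V|\hat f|\le C\tau^\alpha.\tag{6.10}$$
The number of cubes $V\subset S$ is of order $\tau^\alpha R^{-d}$, which is at least a power of $n$.

Let $t=(n\gamma^d)^{-1/2}\ge\tau$. For $x$ in the concentric cube $V'$ of half the side of $V$, put $p_V(x)=P_n[\mathbf 1_VYG(x-X)]$. Given the design, $p_V(x)$ has mean $O(t)$, variance of order $t^2$ and summands of size $O(t^2)$. By the Berry–Esseen theorem, $p_V(x)\le-t$ with probability at least $c$. So, with probability at least $c/2$, this inequality holds on a fraction $c/2$ of $V'$.

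These events are conditionally independent for different $V$. Apply Chernoff's bound and a union bound over a polynomially fine grid of values of $\gamma$. With probability tending to one, for all $\gamma$ in this case, a fixed fraction of the cubes $V\subset S$ have $p_V\le-t/2$ on a fixed fraction of $V'$. By (6.10), half of these cubes also satisfy $\int_V|\hat f|\le CR^d$. Consider such a cube.

If $\hat f>-1$ on $V$, then (2.3) gives $\lambda'\hat f\le p_V+\epsilon_n$ on $V'$. So $\hat f<0$ on a fixed fraction of $V$.

Otherwise $\hat f\le-1$ at a point of some $W\subset V$, and $\|\hat f\|_W\le CN^{2d}$ by (6.8). By (4.2), $\hat f<0$ on a cube of side $chN^{-4d}$.

In both situations $\hat f<0$ on a fraction $cN^{-2d-4d^2}$ of $V$. Hence $\Theta(\hat f)\ge c\tau^{1+\alpha}N^{-2d-4d^2}$.

**Case 2: $\gamma_*\le\gamma\le N^{-q}$.** Here $w=o(h)$. Since $\beta_*>1$, we also have $\delta\le CN^d\tau=o(\gamma N^{-d-6})$. We take for $y$ the signed distance to a face of $\mathcal X$, and put $\chi=e^{-y/R}$ and $I=\int_{\mathbb R^d}\chi\hat f^2$. As $R\le1/N$, the part of $\mathcal X$ where $y$ exceeds a small constant contributes only $\epsilon_n$ to weighted integrals. Lemma 6.4 gives
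$$\int\chi\hat f\,d\mu\ge\lambda'I/4-\epsilon_n.\tag{6.11}$$

*(a) Suppose $\lambda'\le\gamma N^{-4}$.* Take $y=1-x_1$, so that $m=\kappa(y-w)$ near the face. Since $G*\chi=e^{\gamma^2/(4R^2)}\chi$,
$$\Big|\int\chi\,d\mu\Big|\le\lambda'\int_{\mathbb R^d}\chi|\hat f|\le C\lambda'\sqrt{RI}+\epsilon_n .$$
The last step is the Cauchy–Schwarz inequality on the $R$-neighborhood of $\mathcal X$. The Gaussian tails outside this neighborhood contribute $\epsilon_n$. By (2.2) with $g=1$ and (6.11),
$$P_n[\chi(\ell(\hat f)-\ell(1))]\le C\lambda'R+\epsilon_n .$$

Let $u=1-\hat f$. By (2.4) and (6.9), the left side is at least
$$\int_{\mathcal X}\chi(\kappa y-\kappa w-C\delta)|u|-\epsilon_n .$$
Apply (6.8) on the cubes touching the face, and use $y\ge h$ on the others. This gives $\int_{\mathcal X}\chi y|u|\ge ch\int_{\mathcal X}\chi|u|-\epsilon_n$. Consequently,
$$\int_{\mathcal X}\chi|u|\le C\lambda'R/h+n\epsilon_n\le Ch/N .$$
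By (6.8), $|u|<1$ on all but a fraction $O(1/N)$ of the cubes $W$ touching the face. So $\hat f>0$ on most of the slab $y\le w/2$, and $\Theta(\hat f)\ge cw^2$.

*(b) Suppose $\lambda'>\gamma N^{-4}$.* Take $y=x_1$ and $\kappa'=\kappa N^{-d-6}$. Near the face, $m=\kappa'(y-w)+\kappa y^{1/\alpha}$. The choice of $q$ ensures $R^{1/\alpha}\le N^{-d-6}R$, so
$$\int_{\mathcal X}\chi(|m|+\delta)^2\le C\kappa'^2R^3 .$$
We have $a_iY_i\hat f(X_i)\le Y_i\hat f(X_i)$ for all $i$. Hence (6.11) and (6.9) give
$$\lambda'I/4\le P_n[\chi Y\hat f]+\epsilon_n\le C\kappa'R^{3/2}\sqrt I+\epsilon_n .$$
Thus $I\le CRN^{-2d-2}$.

By (6.8), each cube $V$ that touches the face and contains a point with $|\hat f|\ge1$ contributes at least $ch^d$ to $I$. Such cubes are therefore a fraction $O(N^{-2})$ of those touching the face. In each of the others, $a_i=1$ for all $X_i\in V$.

Let $x$ lie in one of these other cubes, with $y\le w/2$ and at distance at least $R/4$ from the remaining faces of $V$. Since $\sum_Wh^d\|G(x-\cdot)\|_W\le C$, we obtain from (6.7) that
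$$\lambda'\hat f(x)\ge P_n[YG(x-X)]-\epsilon_n\ge c\kappa'\gamma-C\delta-\epsilon_n>0 .$$
At such points $m\le-c\kappa'w$. Hence $\Theta(\hat f)\ge c\kappa'w^2$.

**Case 3: $\gamma\ge N^{-q}$.** The function $F=2\lambda\hat f=\int k(\cdot,x')\,d\mu(x')$ is entire, with $|F(z)|\le\exp(N^{2q}|\operatorname{Im}z|^2)$.

We first find $x_0\in\mathcal X$ with $|F(x_0)|\ge n^{-A-1}$. This is clear if $|\hat f|\ge1$ somewhere in $\mathcal X$. Otherwise $F(x)=P_n[Yk(x,X)]$. By (6.7) with $h\asymp N^{-q}$, this is uniformly within $n^{-1/3}$ of its mean. Since $\int m\ge c$, the Fourier transform of $m\mathbf 1_{\mathcal X}$ is bounded below in modulus near the origin. Plancherel's formula gives
$$\int_{\mathcal X}\int_{\mathcal X}m(x)k(x,x')m(x')\,dx\,dx'\ge c\min(\gamma,1)^d\ge cN^{-qd}.$$
So the mean of $F$ has modulus at least $cN^{-qd}$ at some point, which we take as $x_0$.

We use Cartan's minimum modulus theorem [13, Lecture 11]. Suppose $\phi$ is holomorphic and $|\phi|\le e^B|\phi(0)|$ on $|z|\le2e\sqrt d$, with $\phi(0)\neq0$. Then $|\phi|\ge|\phi(0)|e^{-CB\log n}$ on $|z|\le\sqrt d$, outside discs of total radius $C/n$. Apply this to $F$ on each line through $x_0$, with $B=CN^{2q}$, and integrate in polar coordinates. We find that
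$$|F|\ge\exp(-CN^{2q}\log n)$$
on $\mathcal X$, outside a set of measure $C/n$.

Truncate the exponential series of $k$ after $k_0=\lceil N^{3q}\rceil$ terms. This gives a polynomial $p$ of degree at most $2k_0$ with $|F-p|\le(dN^{2q})^{k_0}/k_0!\le e^{-k_0}$ on $\mathcal X$. Thus $\hat f$ and $p$ have the same sign outside a set of measure $C/n$.

Consider a line parallel to the second axis with $|x_1-2/3|\le b^\beta/2$. On it, $m$ runs through at least $cN^{4q}$ periods. Each period contains an interval of length $cb$ where $m\ge\kappa b^\beta/4$, and one where $m\le-\kappa b^\beta/4$. On the same line, $p$ vanishes identically or has at most $2k_0=o(N^{4q})$ zeros. So in most periods it errs on one of the two intervals. Therefore
$$\Theta(\hat f)\ge cb^{2\beta}-C/n\ge\gamma_*^2$$
for small $\nu$. The three cases prove the theorem. ∎
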